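# String-localized gauge theories are renormalizable and string independent to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct renormalized time-ordered products for string-localized potentials of any integer spin and classify their ambiguities. We then show that every anomaly-free renormalizable gauge theory has a ghost-free string-localized formulation on the physical Hilbert space. It needs only local counterterms of dimension at most four, and its S-matrix agrees with the BRST S-matrix at all loop orders, up to terms containing derivatives of the coupling cutoff. This covers Yang–Mills theory and QCD. When all vector bosons are massive, as in the abelian and SU(2) Higgs models, the agreement can be made exact for every cutoff. The S-matrix is then unitary and causal, the interacting observables are local, and the remaining interacting fields are localized in cones.

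## 1. Introduction

String-localized quantum field theory [2, 6] replaces gauge potentials by string integrals of field strengths. These fields act on the physical Hilbert space and have ultraviolet dimension one. The programme rests on two claims: that its interactions can be renormalized, and that this can be done so that the S-matrix and the observables do not depend on the string.

**Previous results.**

- Cardoso, Mund and Várilly [4] determined the time-ordered products of linear string-localized fields outside a null set.
- Gaß [1] proved that, after smearing in the string direction, the wavefront set of a string-localized propagator is contained in that of the Feynman propagator. Products of such propagators therefore exist away from the origin. He left open the full construction of time-ordered products and the classification of their ambiguities.
- Mund and de Oliveira [3] conjectured that massive QED is renormalizable subject to string independence. Mund, Rehren and Schroer [5] proposed an identity between the S-matrices of a renormalizable string-localized Higgs interaction and a non-renormalizable point-local one. They verified it for tree graphs of low order.
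- For tree graphs, string independence and equivalence with gauge theory are known to all orders, by work of Rehren [7, 9] and of Hemprich and Rehren [8].

The most recent account [9] says that validity at loop level "presently remains open". It reports work in progress on massive QED, with the required normalization conditions verified up to third order. I know of no loop-level result for a non-abelian model.

**What is new.** Theorem 1 constructs and classifies the time-ordered products. Theorem 2 proves renormalizability, string independence and equivalence with gauge theory at all loop orders, including non-abelian theories. Theorem 3 proves an exact identity of the kind proposed in [5] at all loop orders, together with the localization of the interacting fields.

**Method.** We interpolate between Feynman gauge and the string gauge by an external field that belongs to a BRST doublet. The renormalized Ward identity then extends along the interpolation without obstruction. In the string gauge, a ghost propagates only into a pointed cone. It cannot return to its starting point, so all ghost loops can be renormalized to zero.

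Several ingredients are adapted from point-local theory. These are the microlocal extension of distributions [11, 14], the treatment of derivatives [15], the anomalous Ward identity and its consistency condition [17, 18, 19], and the use of doublets for gauge parameters [20, 21].

**Scope.** All statements concern formal power series. The adiabatic limit is not constructed. Strings are smoothly smeared, as in [1]. The counterterms depend on the string and need not be Lorentz invariant or real. Ghosts appear in the proofs, but not in the resulting Feynman rules.

## 2. Definitions and results

### 2.1 Time-ordered products

Fix finitely many field components on Minkowski space, each with a Grassmann parity, a ghost number and a dimension. Some may be declared *external*; these are never contracted. Odd fields take values in an auxiliary Grassmann algebra. The usual graded signs are suppressed in multilinear formulas.

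A *density* is a polynomial in the fields and their derivatives. No field equations are imposed, and a derivative has dimension 1. The *degree* of a monomial is its number of non-external factors. A *local functional* is a finite sum of terms
$$fW:=\int f(x)W(x)\,dx,$$
with $f\in C_c^\infty$ and $W$ a density. Its support means the support of the functions $f$.

A *propagator* is an even, graded symmetric contraction of the non-external fields that preserves ghost number and is a finite sum
$$P(X(x),Y(y))=\sum a(x)\,v(x-y)\,a'(y),\qquad \hat v(p)=\frac{\sigma(p)}{p^2-m^2+i0}. \tag{1}$$
Here $a,a'$ are densities in the external fields and $m\ge0$. The function $\sigma$ is smooth for $p\neq0$ and homogeneous of integer degree $r\ge-2$. The meaning of $\hat v$ at $p=0$ is fixed in Lemma 6. We put $\operatorname{ord}v=r+2$ and require
$$\operatorname{ord}v+\dim a+\dim a'\le\dim X+\dim Y. \tag{2}$$
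The smeared kinematic propagators of [1] have this form with $r=0$, for every mass and spin.

Write $F\cdot_PG$ for the sum over all contractions between $F$ and $G$, as in Wick's theorem. It is defined by mollifying each $v$ and passing to the limit, whenever the limit exists.

We call $F_i=f_iW_i$, $1\le i\le n$, *separated* if the indices split into non-empty sets $J,J'$ with $\operatorname{supp}f_i\cap\operatorname{supp}f_j=\emptyset$ for all $i\in J$, $j\in J'$.

**Definition.** A *T-product* for $P$ is a sequence of multilinear maps $T_n$, from local functionals to polynomial functionals, with the following properties.

**(T1)** $T_0=1$ and $T_1=\mathrm{id}$. Each $T_n$ is graded symmetric and preserves parity and ghost number.

**(T2)** For monomials $W_i$ there is a finite expansion
$$T_n(f_1W_1,\dots,f_nW_n)=\sum_\beta\int\tau_\beta(x_1,\dots,x_n)\prod_i f_i(x_i)\,C_{\beta i}(x_i)\,dx .$$
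The $C_{\beta i}$ are monomials and the $\tau_\beta$ are translation invariant distributions. Their scaling degrees at the total diagonal obey
$$\operatorname{sd}\tau_\beta+\sum_i\dim C_{\beta i}\le\sum_i\dim W_i .$$

**(T3)** For separated arguments, $T_n(F_1,\dots,F_n)=T(F_J)\cdot_PT(F_{J'})$.

**(T4)** For arguments of degrees $r_i$, the connected part of $T_n$ is the sum of the unrenormalized tree graphs and of terms of degree $\sum r_i-2(n-1)-2\ell$ with $\ell\ge1$.

We call $\ell$ the loop order. For point-local propagators, (T3) is equivalent to the causal factorization of Epstein and Glaser [10]. Indeed, clusters of coinciding points can be ordered in time, and $P$ equals the Wightman function on time-ordered pairs. Unlike causal factorization, (T3) remains effective when strings intersect.

We write
$$S(F)=\sum_{n}\frac{i^n}{n!}T_n(F,\dots,F),$$
and $S'(F)[G]$ for the derivative in the direction $G$.

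A multilinear map is *local* if it sends $(f_1W_1,\dots,f_nW_n)$ to a finite sum
$$\sum_\alpha\int\partial^{\alpha_1}f_1\cdots\partial^{\alpha_{n-1}}f_{n-1}\,f_n\,W_\alpha,\qquad \dim W_\alpha+|\alpha|-4\le\sum_i(\dim W_i-4). \tag{3}$$

**Theorem 1.**

(a) Every propagator admits a T-product.

(b) Any two T-products for the same propagator are related by $\tilde S(F)=S(Z(F))$, where
$$Z(F)=F+\sum_{n\ge2}\frac{i^{n-1}}{n!}z_n(F,\dots,F).$$
The $z_n$ are local and contain only terms of loop order at least one.

(c) Insert into $T_n$ free quantum fields with polynomially bounded momentum-space intertwiners, and Wick order the result. This gives an operator that preserves the space of finite-particle vectors with bounded, rapidly decreasing wave functions.

An *interaction* is a formal series $F[g]=\sum_{n\ge1}F_n[g]$ of local functionals. The coefficient functions of $F_n$ are homogeneous polynomials of degree $n$ in a real coupling function $g\in C_c^\infty$ and its derivatives. A term of order $n$ and degree $n+2-2\ell$ has loop order $\ell$.

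An interaction is *renormalizable* if all its terms have dimension at most 4, counting derivatives of $g$. It is a *boundary term* if every term contains a derivative of $g$. Boundary terms vanish wherever $g$ is locally constant.

Local maps preserve renormalizability. They produce a boundary term if one argument is a boundary term. Thus, by Theorem 1(b), a change of renormalization changes a renormalizable interaction of string-localized fields only through finitely many coupling constants, up to boundary terms.

### 2.2 The models

Consider a renormalizable gauge theory with compact gauge group, scalars and spinors, expanded around a minimum of its potential. Let $L[g]$ be its classical interaction, in which terms of degree $r$ carry the factor $g(x)^{r-2}$.

Write $\Phi=(A,\varphi,H,\psi)$ for the vector, Goldstone, physical scalar and spinor fields. The bosons have dimension 1 and the spinors have dimension $3/2$. Each vector field contributes
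$$-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12(\partial\varphi-mA)^2$$
to the free Lagrangian, with $\varphi$ absent if $m=0$.

Let $E\Phi=0$ be the free field equations, and let $\nabla\lambda=(\partial\lambda,m\lambda,0,0)$ be the linearized gauge transformation. Then $E^\top=E$ and $E\nabla=0$, where $\top$ denotes the graded transpose.

On each block $(A,\varphi)$ put
$$\Delta=(\Box+m^2-i0)^{-1},\qquad G_0=\Delta\operatorname{diag}(\eta_{\mu\nu},-1),\qquad k_0\Phi=\Delta(\partial\!\cdot\!A+m\varphi).$$
On $H$ and $\psi$, let $G_0$ be the Feynman inverse of $E$. Direct calculation gives
$$G_0^\top=G_0,\qquad k_0\nabla=1,\qquad G_0E=1-\nabla k_0. \tag{4}$$
This is the 't Hooft–Feynman gauge.

A *string* is a real distribution $c^\mu$ with $\partial_\mu c^\mu=\delta$ that is smooth away from 0 and homogeneous of degree $-3$. The operator
$$I_c^\mu f(x)=\int c^\mu(y)f(x+y)\,dy$$
satisfies $I_c^\mu\partial_\mu=-1$. Its Fourier multiplier is homogeneous of degree $-1$ and smooth for $p\ne0$ [12, Thm. 7.1.18].

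The string is *narrow* if it is supported in a closed convex cone $\mathcal C$ such that $\mathcal C\cap(-\mathcal C)=\{0\}$ and all non-zero elements of $\mathcal C$ are spacelike. Smearing the ray integrals of [1] over a small set of spacelike directions gives a narrow string.

Define
$$k_c\Phi=-I_c^\mu A_\mu,\qquad \Pi_c=1-\nabla k_c,\qquad G_c=\Pi_cG_0\Pi_c^\top .$$
Then $k_c\nabla=1$.

Let $\hat\Phi$ be the free field on the Fock space $\mathcal H$ of the physical particles. Its massive vector components are Proca fields, its massless ones are in radiation gauge, and $\hat\varphi=0$. The field $\Pi_c\hat\Phi$ has the components
$$A_\mu(c)=I_c^\nu\hat F_{\mu\nu},\qquad \varphi(c)=mI_c^\mu\hat A_\mu .$$
These are the string-localized potential and $m$ times its escort field. Their kinematic propagator is $iG_c$. Evaluated on these fields, $L$ is the string-localized interaction of [8, 9].

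Given a T-product for $iG_c$, the string-localized S-matrix on $\mathcal H$ is
$$\mathbf S_c(F)=\;:\!S_c(F)(\Pi_c\hat\Phi)\!:\,.$$

If all vector bosons are massive, we also put $k_U\Phi=\varphi/m$ and define $\Pi_U,G_U,\mathbf S_U$ in the same way. Then $\Pi_U\hat\Phi=\hat\Phi$, and the vector part of $iG_U$ is the Proca propagator. So $\mathbf S_U$ is a point-local Epstein–Glaser S-matrix on $\mathcal H$, with vector fields of dimension 2.

For the BRST formulation, add ghosts $u$ and antifields $\Phi^*,u^*$. Their ghost numbers are $1,-1,-2$, and their dimensions are $0$, $4-\dim\Phi$, $4$. The free differential is
$$Q\Phi=\nabla u,\qquad Qu=0,\qquad Q\Phi^*=E\Phi,\qquad Qu^*=\nabla^\top\Phi^* .$$
The non-zero Feynman gauge contractions are
$$P_0(\Phi,\Phi)=iG_0,\qquad P_0(u,\Phi^*)=ik_0 .$$
These are the usual rules, with the antighost absorbed into $\Phi^*$.

Let $F_{\rm cl}$ be $L$ plus the usual couplings of the antifields to the nonlinear BRST variations. Let $S_0$ be generated by a T-product for $P_0$. Put $\mathbf S_0(F)=\;:\!S_0(F)(\hat\Phi)\!:$, with ghosts and antifields set to zero. This is the BRST S-matrix between physical states.

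We use the following standard property, which does not involve strings.

**(AF) Absence of anomalies.** There are a Lorentz covariant T-product for $P_0$ that satisfies the Epstein–Glaser unitarity axiom, and a real, Lorentz invariant, renormalizable interaction $F_0=F_{\rm cl}+(\text{loop terms})$ of ghost number zero, such that
$$QS_0(F_0)=S_0'(F_0)[b_0]$$
for some boundary term $b_0$.

### 2.3 Main results

Write $\mathbf S\approx\mathbf S'$ if each order of $\mathbf S-\mathbf S'$ is a finite sum of renormalized Feynman graphs in which one vertex is a boundary term. This is understood between states whose wave functions are smooth and compactly supported away from $p=0$. It is the usual notion of equality in the formal adiabatic limit.

**Theorem 2.** Assume (AF). Let $c$ be narrow, and fix any T-product for $iG_c$. There is a renormalizable interaction
$$L_c[g]=L[g]+(\text{loop terms}),$$
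containing no ghosts or antifields, such that
$$\mathbf S_c(L_c[g])\approx\mathbf S_0(F_0[g])$$
to all orders. In particular, $\mathbf S_c(L_c[g])\approx\mathbf S_{c'}(L_{c'}[g])$ for any two narrow strings.

Interacting fields are defined by Bogoliubov's formula,
$$X|_{L_c}=-i\,\mathbf S_c(L_c)^{-1}\,\mathbf S_c'(L_c)[X],$$
and likewise $O|_K$ with $\mathbf S_U$.

**Theorem 3.** Assume in addition that all vector bosons are massive. One can add boundary terms, of unrestricted dimension, to $L_c$ and $F_0$ so that the following statements hold.

(a) For every $g$,
$$\mathbf S_c(L_c[g])=\mathbf S_0(F_0[g])=\mathbf S_U(K[g])$$
as formal series of operators on $\mathcal H$. Here $K$ is the unitary gauge interaction $L|_{\varphi=0}$ plus loop terms and boundary terms. Neither $F_0$ nor $K$ depends on $c$. This S-matrix is unitary, is Poincaré covariant, and satisfies point-local causal factorization in $g$.

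(b) Let $O$ be a local functional of the Proca, physical scalar and spinor fields. There is a series $O_c$ of local functionals, supported in $\operatorname{supp}O$, such that $O_c|_{L_c}=O|_K$. These interacting fields are therefore string independent and mutually local.

(c) Let $X$ be any local functional of $\Phi$. Then $X|_{L_c}$ graded-commutes with $O|_K$ whenever $\operatorname{supp}O$ is spacelike to $\operatorname{supp}X+\mathcal C$.

Wherever $g$ is locally constant, $L_c$ is still renormalizable. Part (a) thus fixes the infinitely many counterterms of the unitary gauge in terms of a renormalizable theory on the same Hilbert space.

**Proposition 4.** (AF) holds in each of these cases:

- the gauge group is semisimple and has no symmetric cubic invariant;
- the gauge group is semisimple and the model conserves parity;
- the model is QED with one charged field, or the abelian Higgs model.

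This is essentially known; see [18] for pure Yang–Mills theory. Section 8 derives it in the present conventions. Hence Theorem 2 holds unconditionally for Yang–Mills theory, QCD and QED. Both theorems hold unconditionally for the abelian and SU(2) Higgs models. For the full Standard Model, (AF) is the usual all-order anomaly cancellation, which I do not reprove.

## 3. Proof of Theorem 1

### 3.1 A class of distributions

Let $\bar V_\pm$ be the closed light cones. Choose the sign of covectors so that the Wightman function $\Delta_+$ has its wavefront covectors in $\bar V_+$.

Call $J\subset\{1,\dots,n\}$ an *upper set* for $(x_1,\dots,x_n)$ if $j\in J$ and $x_l-x_j\in\bar V_+$ imply $l\in J$. Define
$$\Gamma_n=\Big\{(x,\xi):\ \xi\ne0,\ \ \sum_i\xi_i=0,\ \ \sum_{j\in J}\xi_j\in\bar V_+\text{ for every upper set }J\Big\}.$$
Being an upper set is an open condition on $x$, so $\Gamma_n$ is closed. It is dilation invariant. Its fibres, with 0 added, are convex cones.

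We regard translation invariant distributions as distributions in relative coordinates. Let $\mathcal D_n^d$ consist of those $\tau$ with wavefront set in $\Gamma_n$ such that
$$\lambda^{d'}\tau(\lambda\,\cdot)\to0\quad\text{in }\mathcal D'_{\Gamma_n}\quad\text{as }\lambda\downarrow0,\text{ for every }d'>d. \tag{5}$$
A derivative maps $\mathcal D_n^d$ into $\mathcal D_n^{d+1}$.

We use two standard results.

*Products* [12, §8.2; 13]. Suppose that no non-trivial sum of wavefront covectors of the factors, at a common point, is zero. Then the product exists, and its wavefront set consists of such sums. It is sequentially continuous in the Hörmander topologies.

*Extension* [11, Thms. 5.2 and 5.3]. A distribution on $\mathbb R^N\setminus0$ of finite scaling degree has an extension to $\mathbb R^N$ of the same scaling degree.

Over the origin, $\Gamma_n$ contains every non-zero covector. Consequently, a distribution that satisfies (5) away from the origin has an extension in $\mathcal D_n^d$.

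**Lemma 5.** Partition $\{1,\dots,n\}$ into blocks $I$. Let $U$ be the open set on which points in different blocks are distinct. Take $\tau_I\in\mathcal D_{|I|}^{d_I}$, and take $v_e\in\mathcal D_2^{d_e}$ for finitely many edges $e=(i,j)$ between different blocks. Then
$$\prod_I\tau_I(x_I)\prod_ev_e(x_i-x_j)$$
exists on $U$ and depends sequentially continuously on its factors. On $U$ it has wavefront set in $\Gamma_n$ and satisfies (5) with $d=\sum d_I+\sum d_e$. If there are no edges, this holds on the whole space.

*Proof.* An upper set restricts to an upper set of any subconfiguration. So the covector contributed by each factor lies in $\Gamma_n\cup0$, and so does their sum.

Suppose that the sum is zero and that an edge $(i,j)$ contributes a non-zero covector. Since $x_i\ne x_j$, the definition of $\Gamma_2$ forces $x_i^0\ne x_j^0$, say $x_i^0>x_j^0$. Sum all components over the upper set $\{l:x_l^0\ge x_i^0\}$. Every factor contributes a vector in $\bar V_+$, and this edge contributes a non-zero one. The total cannot vanish, which is a contradiction.

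Hence all edge covectors vanish. The block covectors involve disjoint variables, so they vanish too. The product theorem now gives all the assertions. ∎

**Lemma 6.** Every $v$ in (1) belongs to $\mathcal D_2^{\operatorname{ord}v}$.

*Proof.* Write $v_\mu$ for the distribution with the same $\sigma$ and mass $\mu\in[0,m]$. Choose an even $\omega\in C_c^\infty$ equal to 1 near 0, and split $\sigma=(1-\omega)\sigma+\omega\sigma$.

*High frequencies.* The scalar Feynman and Wightman functions $\Delta_F^\mu$ and $\Delta_+^\mu$ form bounded families in $\mathcal S'$. The Fourier transform of $\Delta_+^\mu$ is supported in $\bar V_+$, and $\Delta_F^\mu(x)=\Delta_+^\mu(\pm x)$ for $x\notin\bar V_\mp$. So the family $\Delta_F^\mu$ is bounded in $\mathcal D'_{\Gamma_2}$.

The multiplier $(1-\omega)\sigma$ is the sum of a properly supported pseudodifferential operator and a convolution with a Schwartz function. It therefore maps this family to a bounded family in $\mathcal D'_{\Gamma_2}$.

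*Low frequencies.* Put $\rho(p)=\omega(p)-\omega(2p)$. Define $\omega\hat v_\mu$ on a test function $f$ by its dyadic decomposition,
$$\sum_{j\ge0}2^{-j(r+2)}\big\langle(p^2-4^j\mu^2+i0)^{-1},\ \rho\,\sigma\,f(2^{-j}\,\cdot)\big\rangle. \tag{6}$$
The function $p^2$ has no critical point on $\operatorname{supp}\rho$. Hence the pairing in (6) is bounded by $C(1+4^j\mu^2)^{-1}\|f\|_{C^1}$.

The sum is thus bounded uniformly in $\mu$ if $r>-2$. It is $O(1+|\log\mu|)$ if $r=-2$ and $\mu>0$. The inverse Fourier transforms are smooth and obey the same bounds in $C^\infty$. Since $\lambda^{r+2}v_m(\lambda x)=v_{\lambda m}(x)$, condition (5) follows in these cases.

There remains the case $m=0$, $r=-2$. Here we replace $f$ by $f-f(0)$ in (6), and the terms become $O(2^{-j})$. The first derivatives of $v$ are unaffected by this subtraction and are homogeneous of degree $-1$. Hence $v(\lambda x)-v(x)$ is a constant multiple of $\log\lambda$, and (5) holds with $d=0$. ∎

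The mollifications of $v$ converge to $v$ in $\mathcal D'_{\Gamma_2}$; see the proof of [12, Thm. 8.2.3].

### 3.2 Existence

A *graph* $\gamma$ has vertices $1,\dots,n$ and finitely many oriented edges. Each edge $e$ joins distinct vertices and is labelled by one of the distributions $v_e$ in (1).

Attach to $e$ four commuting variables $p_e$, which stand for derivatives of $v_e$. Let $D_i=\sum\pm p_e$ be the signed sum over the edges at $i$. It stands for $\partial/\partial x_i$.

We construct distributions $\tau_\gamma(N)$, linear in the polynomial $N(p)$ and compatible with graph isomorphisms, with the following properties.

1. $\tau_\gamma(N)\in\mathcal D_n^d$ with $d=\sum_e\operatorname{ord}v_e+\deg N$.
2. $\tau_\gamma(D_iN)=\partial_{x_i}\tau_\gamma(N)$.
3. Let $N$ be a monomial, and partition the vertices. On the set $U$ of Lemma 5, $\tau_\gamma(N)$ is the product of the amplitudes of the blocks and the differentiated $v_e$ between blocks.
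4. Trees are unrenormalized. Disconnected graphs give tensor products.
5. If $\gamma$ is connected and not a tree, and all $\tau_\gamma(N)$ vanish off the total diagonal, then they vanish everywhere.

We use induction on $n$. For a tree, the edge differences are independent coordinates, so the product of propagators is a tensor product. Thus property 4 defines the amplitudes of trees and of disconnected graphs, and properties 1–3 hold for them.

Let $\gamma$ be any other graph. The sets $U$ belonging to partitions into two blocks cover the complement of the total diagonal. Property 3 and Lemma 5 define an amplitude on each of them. On an overlap, both definitions equal the product for the common refinement. They therefore glue to a distribution $\tau_\gamma^\circ(N)$. It satisfies (5) off the diagonal, and it satisfies property 2 by the Leibniz rule.

Since $\gamma$ is connected, $D_1,\dots,D_{n-1}$ are linearly independent. Complete them to a linear coordinate system $(D,q)$ on the space of edge variables. For each monomial $q^\beta$, extend $\tau_\gamma^\circ(q^\beta)$ as in §3.1, extending zero by zero. Put
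$$\tau_\gamma(D^\alpha q^\beta)=\partial^\alpha\tau_\gamma(q^\beta).$$
Finally, average over the automorphisms of $\gamma$ and transport the result to isomorphic graphs. Properties 1–5 follow.

To define $T_n$, write the formal Wick expansion without self-contractions, averaging each contraction over its two orientations. Replace every product of differentiated propagators by the corresponding $\tau_\gamma(N)$.

By property 2, a total derivative $\partial_\mu(fW)$ in any argument gives zero. So $T_n$ is well defined on local functionals, and (T1) is clear. Property 1 and (2) give (T2). Property 3 and Lemma 5 give (T3). Property 4 gives (T4). This proves (a).

We call this construction a *graph T-product*. It commutes with assigning values to the external fields.

### 3.3 Uniqueness

**Lemma 7.** A multilinear map that has the form (T2), including the bound, and vanishes on separated arguments is local.

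*Proof.* Put $x=x_n$ and $z_i=x_i-x_n$. For a fixed configuration $\Psi$ of all fields, the distribution
$$\nu(x,z)=\sum_\beta\tau_\beta(z)\prod_iC_{\beta i}(x+z_i)$$
is smooth in $x$ and supported at $z=0$. Its order is bounded independently of $\Psi$. The map therefore has the form (3), with
$$W_\alpha(x)=\frac1{\alpha!}\int\nu(x,z)\,z^\alpha\,w(z/\lambda)\,dz .$$
Here $w$ is a cutoff equal to 1 near 0, and $\lambda>0$ is arbitrary.

Thus $W_\alpha(x)$ is a polynomial in $\Psi$ whose kernels are supported at $x$. By translation invariance it is a density.

Evaluate it at $x=0$ on the configuration $\lambda^{-\dim\Psi}\Psi(\cdot/\lambda)$. Substituting $z\mapsto\lambda z$ and using (T2) gives
$$W_\alpha(0)=O\big(\lambda^{|\alpha|+4(n-1)-\sum\dim W_i-\epsilon}\big)\quad\text{for every }\epsilon>0 .$$
The part of $W_\alpha$ of dimension $d$ scales as $\lambda^{-d}$. This gives the inequality in (3). ∎

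Inserting a local map into a map of the form (T2) gives another map of that form. The kernel is merely tensored with a derivative of a delta function, and (3) gives the required bound.

To prove (b), put $z_1=\mathrm{id}$ and define $z_n$ recursively by
$$\tilde T_n(F_1,\dots,F_n)=\sum_{\{I_1,\dots,I_k\}}T_k\big(z(F_{I_1}),\dots,z(F_{I_k})\big).$$
The sum runs over all partitions of $\{1,\dots,n\}$.

Assume that the lower $z_k$ are local, and let the arguments be separated by $J,J'$. Apart from $z_n$, only partitions that refine $\{J,J'\}$ contribute. By (T3) they sum to $\tilde T(F_J)\cdot_P\tilde T(F_{J'})$, which is the left side. So $z_n$ vanishes on separated arguments and is local by Lemma 7.

Taking logarithms of $\tilde S=S\circ Z$ shows that the connected parts obey the same recursion. By (T4) and induction, $z_n$ contains only loop terms for $n\ge2$.

### 3.4 Operators

Part (c) follows as in Theorem 0 of [10]. A term of (T2) gives a finite sum of Wick monomials in creation and annihilation operators. Since $\tau_\beta$ is translation invariant, their kernels are bounded by
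$$C_N(1+|p|)^M(1+|q|)^{-N}\quad\text{for every }N.$$
Here $p$ lists all momenta, $q$ is the total momentum transfer, and $M$ does not depend on $N$.

The created momenta lie in $\bar V_+$. Each is therefore bounded by a constant times the sum of $|q|$ and the norms of the annihilated momenta. So bounded, rapidly decreasing wave functions are mapped to functions of the same kind. This completes the proof of Theorem 1. ∎

Matrix elements of $:\!Y(\hat\Phi)\!:$ are obtained by polarization from the values of $Y$ on complex wave-packet solutions. Identities between functionals on such solutions therefore give identities between operators.

## 4. The Ward identity

Let $Q$ be an odd derivation of ghost number one with $Q^2=0$. Suppose that it acts by linear differential operators with constant coefficients, does not raise dimensions, and does not mix external with non-external fields. Put
$$(QP)(X,Y)=Q\big(P(X,Y)\big)-P(QX,Y)-(-1)^{|X|}P(X,QY).$$
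In this section we assume that $QP$ is supported on the diagonal. The letter $F$ denotes a formal series of even local functionals of ghost number zero, without zeroth-order term.

**Proposition 8.** For every T-product there are local maps $m_n$, with $m_1=Q$, such that
$$QS(F)=S'(F)[\mathcal M(F)],\qquad\mathcal M(F)=\sum_{n\ge1}\frac{i^{n-1}}{n!}m_n(F,\dots,F). \tag{7}$$
The tree part of $m_2$ is a single contraction with $QP$. For $n\ge3$, $m_n$ contains only loop terms. Moreover,
$$\mathcal M'(F)[\mathcal M(F)]=0. \tag{8}$$

*Proof.* Define $m_n$ recursively by
$$QT_n(F_1,\dots,F_n)=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}T\big(m(F_I),F_{I^c}\big).$$

We first show that $Q$ is a derivation of $\cdot_P$ on disjoint supports. Expand $QP$ in pairs of monomials in the external fields at $x$ and at $y$. Jets at distinct points are independent, so every numerical coefficient is supported at $x=y$. After mollification, $QP$ is therefore supported arbitrarily close to the diagonal. The failure of the Leibniz rule is a contraction with $QP$, and so it vanishes.

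Now assume that the lower $m_k$ are local, and let the arguments be separated by $J,J'$. Apart from $m_n$, only sets $I\subset J$ and $I\subset J'$ contribute. By (T3) they sum to
$$QT(F_J)\cdot_PT(F_{J'})+T(F_J)\cdot_PQT(F_{J'})=QT_n .$$
So $m_n$ vanishes on separated arguments and is local by Lemma 7.

Dividing (7) by $S(F)$ shows that the connected parts obey the same recursion. On a tree graph, $Q$ either acts on a vertex or replaces one edge $P$ by $QP$. The second operation merges the ends of that edge into one local vertex. This gives the stated tree parts.

Finally, differentiating (7) in a direction $G$ gives
$$QS'(F)[G]=S'(F)\big[\mathcal M'(F)[G]\big]\pm S''(F)[G,\mathcal M(F)]. \tag{9}$$
Take $G=\mathcal M(F)$. The left side is $Q^2S(F)=0$. The last term vanishes because $\mathcal M(F)$ is odd. The map $S'(F)$ is injective, since its lowest order is $i$ times the identity. This proves (8). ∎

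Suppose next that, after a change of generators, the algebra of densities has the form
$$\mathcal A'\otimes\mathbb C[\partial^\alpha y,\partial^\alpha Qy].$$
Here $y$ is a list of even generators of ghost number zero, and $\mathcal A'$ is stable under $Q$ and under derivatives. We call $(y,Qy)$ *doublets*. Let $\pi$ set $y=Qy=0$.

Let $R$ be the odd derivation that commutes with derivatives, sends $Qy$ to $y$, and kills $y$ and $\mathcal A'$. Then $\mathcal N=QR+RQ$ counts doublet factors. Put $h=R\mathcal N^{-1}$ where $\mathcal N>0$, and $h=0$ on $\mathcal A'$. The map $h$ commutes with derivatives, so it acts on local functionals. It satisfies
$$Qh+hQ=1-\pi,\qquad h^2=0,\qquad\pi h=0 .$$

**Lemma 9.** The equation
$$Y=-h\big(\mathcal M(F+Y)-QY\big) \tag{10}$$
has a unique formal solution without zeroth-order term. Put $b=\mathcal M(F+Y)$.

(i) $Y$ vanishes at $y=0$. Each term of $Y$ is built from $F$ and $h\mathcal M(F)$ by the maps $h$ and $m_n$, and contains $h\mathcal M(F)$ at least once.

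(ii) If $\pi b=0$, then $b=0$. If $F$ is an interaction and $\pi b$ is a boundary term, then $b$ is a boundary term.

*Proof.* The bracket in (10) is $\mathcal M(F)$ plus terms that contain $Y$ and at least one further argument. So (10) determines $Y$ order by order, and (i) follows.

Since $Y$ lies in the range of $h$,
$$hb=-Y+hQY=-\pi Y-QhY=0.$$
Hence $b=\pi b+hQb$. By (8),
$$b=\pi b-h\sum_{n\ge1}\frac{i^n}{n!}\,m_{n+1}(b,F+Y,\dots,F+Y).$$
The sum raises the formal order, so (ii) follows by induction. ∎

## 5. The interpolating gauge

### 5.1 The propagator

Return to the models of §2.2. Add even external fields $t_1,t_2$ and odd external fields $\theta_j=Qt_j$. Give $t_1,\theta_1$ dimension 0, and give $t_2,\theta_2$ dimension $-1$. The pair $(t_2,\theta_2)$ is used only when all vector bosons are massive; otherwise set it to zero.

Define
$$\kappa=t_1k_c+t_2k_U,\qquad\dot\kappa=Q\kappa=\theta_1k_c+\theta_2k_U,\qquad\Pi=1-\nabla\kappa,$$
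$$k=k_0+\kappa(1-\nabla k_0)=t_1k_c+t_2k_U+(1-t_1-t_2)k_0 .$$
Equation (4) gives
$$k\nabla=1,\qquad\Pi^\top E=E,\qquad\Pi G_0E=1-\nabla k,\qquad Qk=\dot\kappa\,G_0E. \tag{11}$$

Let the non-zero contractions, up to graded symmetry, be
$$\begin{aligned}P(\Phi,\Phi)&=i\,\Pi G_0\Pi^\top,& P(u,\Phi^*)&=ik,\\ P(u,\Phi)&=-i\,\dot\kappa\,G_0\Pi^\top,& P(u,u)&=i\,\dot\kappa\,G_0\dot\kappa^\top .\end{aligned} \tag{12}$$

In each term the external fields stand outside the non-local operators, and at most two factors $k_c$ occur. So the Leibniz rule puts $P$ into the form (1), with $r\ge-2$. Both $\kappa\Phi$ and $\dot\kappa\Phi$ have dimension 0, which gives (2).

When multiplying out, we keep the factor $1-t_1-t_2$ in $k$ intact. We also keep the factor $1-t_2$ intact in the Goldstone component
$$(\Pi\Phi)_\varphi=(1-t_2)\varphi-mt_1k_c\Phi. \tag{13}$$

**Lemma 10.** Up to graded symmetry, the only non-zero components of $QP$ are
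$$(QP)(\Phi,\Phi^*)=-i\delta,\qquad(QP)(u,u^*)=i\delta .$$

*Proof.* Use (11), $Q\Pi=-\nabla\dot\kappa$ and $Q\dot\kappa=0$. The components are:

- $(\Phi,\Phi)$: $\;-i\nabla\dot\kappa G_0\Pi^\top+i\nabla\dot\kappa G_0\Pi^\top$ plus its transpose, which is 0.
- $(u,\Phi)$: $\;-i\dot\kappa G_0\dot\kappa^\top\nabla^\top+i\dot\kappa G_0\dot\kappa^\top\nabla^\top=0$.
- $(u,\Phi^*)$: $\;iQk-i\dot\kappa G_0E=0$.
- $(\Phi,\Phi^*)$: $\;-i\nabla k-i\Pi G_0E=-i$.
- $(u,u^*)$: $\;ik\nabla=i$.

All other components vanish term by term.

For massless fields, $k_cG_0k_c^\top$ needs the subtraction of Lemma 6. The calculation above holds for any symmetric definition of this kernel. The subtraction drops out of $P(\Phi,\Phi)$ when $t_1$ is constant. ∎

Thus $QP$ is $-i$ times the antibracket pairing, and it does not depend on $t$ or $\theta$. Proposition 8 applies, and the tree part of $\mathcal M(F)$ is
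$$QF+\tfrac12\{F,F\}. \tag{14}$$

At $\theta=0$, the constant values $t=(0,0)$, $(1,0)$ and $(0,1)$ give the Feynman, string and unitary gauges.

From now on $S$ is generated by a graph T-product for (12). The amplitudes of graphs whose labels do not involve $c$ are chosen once, independently of $c$.

### 5.2 Decoupling of the ghosts

Give separate labels to the edges that come from the terms $t_1k_c$ and $t_2k_U$ of $P(u,\Phi^*)$. Call them *cone edges*. Direct each from its ghost end $x_i$ to its antifield end $x_j$. Its kernel is supported in $x_j-x_i\in\mathcal C$.

**Lemma 11.** Let $c$ be narrow.

(a) On the support of $\tau_\gamma(N)$, every cone edge $i\to j$ satisfies $x_j-x_i\in\mathcal C$.

(b) If $\gamma$ contains a directed cycle of cone edges, then $\tau_\gamma(N)=0$.

(c) Let $F$ have ghost number zero, and let $t_1+t_2=1$. Write $|_0$ for setting $\theta$, the ghosts and the antifields to zero. Then $S(F)|_0=S(F|_0)$.

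*Proof.* (a) Off the total diagonal, this follows from property 3 and induction on the number of vertices. On the total diagonal it holds because $0\in\mathcal C$.

(b) We may assume that $\gamma$ is connected, and we use induction again. Take a partition into two blocks. If the cycle lies in one block, the amplitude vanishes on $U$ by induction.

Otherwise the cycle meets both blocks. By (a), its edge differences lie in $\mathcal C$, and they sum to zero. Since $\mathcal C$ is convex and pointed, they all vanish. So all vertices of the cycle coincide, which is impossible on $U$.

The amplitude therefore vanishes off the total diagonal. By property 5 it vanishes everywhere.

(c) Consider a graph contributing to $S(F)|_0$ in which some vertex contains a ghost or an antifield. That vertex has ghost number zero and $\theta=0$, so it contains a ghost. This ghost must be contracted.

Since $\theta=0$ and $t_1+t_2=1$, the contraction is a cone edge. It ends at a vertex that contains an antifield, and hence another ghost. Continuing in this way produces a directed cycle. By (b) the graph vanishes. ∎

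### 5.3 Changing the gauge

Let $Y$ be a functional of ghost number zero, and let $E\Phi=0$. For smooth functions $\lambda$ and $\dot t$, put
$$\Phi_s=\Phi+s\nabla\lambda,\qquad t_s=t+s\dot t .$$
Let $\zeta$ be an odd constant. The definition of $Q$ gives
$$\zeta\,\frac d{ds}Y|_0(\Phi_s,t_s)=(QY)\big(\Phi_s,t_s;\ u=\zeta\lambda,\ \theta=\zeta\dot t,\ \Phi^*=u^*=0\big). \tag{15}$$
Indeed, $Q\Phi^*=E\Phi_s$ and $Qu^*=\nabla^\top\Phi^*$ vanish at this configuration. The remaining terms of $QY$ are the chain rule. Thus (15) changes the propagators and the external legs together.

## 6. Proof of Theorem 2

We first reduce to graph T-products. If $\tilde S=S\circ Z$, then (7) gives
$$\mathcal M(Z(F))=Z'(F)[\tilde{\mathcal M}(F)].$$
By Theorem 1(b), we may therefore replace $F_0$ by $Z(F_0)$ and take $S_0$ to be the restriction of $S$ to $t=\theta=0$. The new $F_0$ is still renormalizable, has tree part $F_{\rm cl}$, and gives the same S-matrix. Moreover $\mathcal M_0(F_0)$ is still a boundary term, where $\mathcal M_0$ is the map (7) for $S_0$.

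For the same reason it suffices to prove Theorems 2 and 3 for one T-product for $iG_c$. We take the restriction of $S$ to functionals of $\Phi$ at $t=(1,0)$.

Apply Lemma 9 to $F_0$ with the doublets $(t_j,\theta_j)$. Put $F=F_0+Y$ and $b=\mathcal M(F)$. These have three properties.

- *$F$ is renormalizable.* The maps $m_n$ are local, and $h$ preserves dimension.
- *$Y$ contains only loop terms.* By (14), the tree part of $\mathcal M(F_0)$ does not depend on $t$ or $\theta$. So $h$ annihilates it, and Lemma 9(i) applies.
- *$b$ is a boundary term.* Setting $t=\theta=0$ commutes with $Q$ and with the T-product. Hence $\pi b=\mathcal M_0(F_0)$, and Lemma 9(ii) applies.

Define $L_c$ to be $F|_0$ at $t=(1,0)$. It is renormalizable, contains only $\Phi$, and has tree part $L$.

Let $\Phi$ be a wave-packet solution with momenta away from 0. Apply (15) to $S(F)$, with $t_s=(s,0)$ and $\lambda=-k_c\Phi$.

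At $s=0$ the value is $S_0(F_0)|_0(\Phi)$. At $s=1$ it is $S_c(L_c)(\Pi_c\Phi)$, by Lemma 11(c). Using (7), we obtain
$$S_c(L_c)(\Pi_c\Phi)-S_0(F_0)|_0(\Phi)=\int_0^1\!ds\ \partial_\zeta\,S'(F)[b]\big(\Phi_s,t_s;\ u=\zeta\lambda,\ \theta=(\zeta,0)\big), \tag{16}$$
with antifields set to zero.

At each order the integrand is a polynomial in $s$. Its coefficients are finite sums of renormalized graphs, and each graph contains the boundary vertex $b$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

### (a) The exact identity

Since all vector bosons are massive, we can replace the generator $A$ by $B=A-\partial\varphi/m$. Then $QB=0$, and $E\Phi$ depends only on $B,H,\psi$. Hence $(\varphi,mu)$ are doublets. The corresponding projection $\pi$ annihilates everything of positive ghost number.

Apply Lemma 9 with these doublets in Feynman gauge, using the T-product of (AF). By part (i), $Y$ is a boundary term. By part (ii), $\mathcal M_0(F_0+Y)=0$. Rename $F_0+Y$ as $F_0$. Then
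$$QS_0(F_0[g])=0\quad\text{for every }g .$$

Now repeat §6. Every step is a local operation, so $L_c$ changes only by boundary terms. This time $\pi b=0$, and Lemma 9(ii) gives
$$\mathcal M(F)=0. \tag{17}$$
Equation (16) becomes $\mathbf S_c(L_c)=\mathbf S_0(F_0)$.

Next use (15) with $t_s=(0,s)$ and $\lambda=0$, on a solution with $\varphi=0$. At $s=1$ the ghosts decouple by Lemma 11(c). By (13), $\varphi$ has no contractions there, so vertices containing it do not contribute.

Define $K$ to be $F|_0$ at $t=(0,1)$ and $\varphi=0$. We obtain $\mathbf S_0(F_0)=\mathbf S_U(K)$. Setting $t_1=\theta_1=0$ commutes with every step of the construction and removes all dependence on $c$. So $K$ and $\mathbf S_U$ do not depend on $c$.

Causal factorization holds because $\mathbf S_U(K)$ is a point-local Epstein–Glaser S-matrix. Poincaré covariance holds for $\mathbf S_0(F_0)$, because $h$ and the T-product of (AF) are covariant.

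For unitarity, note that $Q$ is a real derivation of the Feynman gauge Wick algebra. So $1+\zeta Q$ maps pseudo-unitary elements to pseudo-unitary elements. By (7), it maps $S_0(G)$ to $S_0(G+\zeta\mathcal M_0(G))$. The unitarity axiom and the injectivity of $S_0$ imply that $S_0(G)$ is pseudo-unitary exactly when $G$ is real. Hence $\mathcal M_0$ preserves reality. Since $h$ is real, the new $F_0$ is real.

Thus $S_0(F_0)$ is pseudo-unitary on the Feynman gauge Fock space and commutes with the free BRST charge. It induces a unitary on the kernel of that charge modulo its range. This quotient is $\mathcal H$ [22], and the induced operator is $\mathbf S_0(F_0)$.

### (b) Observables

Multiplying $O$ by an odd constant if necessary, we may assume that it is even. Apply Lemma 9 to $F+\varepsilon O$ with the doublets
$$(t_1,\theta_1),\qquad(t_2-1,\theta_2),\qquad(\varphi,mu).$$
Again $\pi$ annihilates everything of positive ghost number. We obtain a series $F^\varepsilon$ with $\mathcal M(F^\varepsilon)=0$.

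By (17) and Lemma 9(i), the difference $F^\varepsilon-F$ is of order $\varepsilon$ and is supported in $\operatorname{supp}O$. At $t=(0,1)$ and $\varphi=0$ we have $F^\varepsilon|_0=K+\varepsilon O$.

Let $L_c^\varepsilon$ be $F^\varepsilon|_0$ at $t=(1,0)$. The argument of part (a) gives
$$\mathbf S_c(L_c^\varepsilon)=\mathbf S_U(K+\varepsilon O).$$
So $O_c=\partial_\varepsilon L_c^\varepsilon|_{\varepsilon=0}$ has the required property. The fields $O|_K$ are mutually local by [10].

### (c) Localization in cones

We change to the unitary gauge outside a neighbourhood of the cone, and then use ordinary causality. As before, we may assume that $X$ is even.

Put $\mathcal U=\operatorname{supp}X+\mathcal C$, and let $\mathcal U_\delta$ be its closed Euclidean $\delta$-neighbourhood. Both sets are invariant under addition of $\mathcal C$.

The sets $\mathcal U+\bar V_\pm$ are closed, because $\mathcal C\cap\bar V_\mp=\{0\}$. Hence $\mathcal U_\delta$ is spacelike to $\operatorname{supp}O$ for small $\delta$. Choose a smooth $\chi$ that is supported in $\mathcal U_\delta$ and equals 1 near $\mathcal U$.

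For a solution $\Phi$ with $\varphi=0$, consider the path
$$t_1=\chi+s(1-\chi),\qquad t_2=1-t_1,\qquad\Phi_s=\Pi\Phi=\Phi-\nabla(t_1k_c\Phi).$$
At $s=1$ this is the string gauge. Along the path, $t_2$, $\dot t$ and $\lambda=-(1-\chi)k_c\Phi$ all vanish near $\mathcal U$.

*Step 1: $S(F^\varepsilon)|_0$ and $S'(F)[X]|_0$ are constant along the path.*

For the first, this follows from (15) and $\mathcal M(F^\varepsilon)=0$. For the second, (9) and (17) give
$$QS'(F)[X]=S'(F)[\beta],\qquad\beta=\mathcal M'(F)[X].$$
The functional $\beta$ has ghost number one and is supported in $\operatorname{supp}X$. We show that every graph on the right side of (15) vanishes.

Start at the vertex $\beta$, which contains $u$ or $\theta$. If a ghost at the current vertex is contracted by a $k_c$ edge, follow that edge. The next vertex contains an antifield, so it again contains $u$ or $\theta$. If the walk revisits a vertex, the graph vanishes by Lemma 11(b).

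Otherwise the walk stops. Its last vertex contains $\theta$, an uncontracted ghost, or a ghost contracted by one of the other terms of (12). In each case that vertex carries a factor $\dot t$, $\lambda$, $t_2$ or $1-t_1-t_2$, possibly differentiated. All these factors vanish near $\mathcal U$. But by Lemma 11(a), the last vertex lies in $\mathcal U$ on the support of the integrand. So the graph vanishes.

We may therefore compute both $X|_{L_c}$ and $O|_K$ at $s=0$. Write $\mathbf S(\varepsilon,\varepsilon')$ for the Wick-ordered operator obtained there from $S(F^\varepsilon+\varepsilon'X)|_0$. By Lemma 11(c), it involves only the propagator $i\Pi G_0\Pi^\top$.

*Step 2: causal factorization at $s=0$.*

Put $\Sigma=\operatorname{supp}O+\bar V_+$. This closed set is disjoint from $\mathcal U_\delta$. Let $x\in\Sigma$ and $y\notin\Sigma$. We claim that near $(x,y)$ the propagator equals the Wightman function of $\Pi\hat\Phi$.

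The operator $\Pi$ is a differential operator near $x$. At $y$, it integrates over $y+\mathcal C$ only if $y\in\operatorname{supp}\chi$, and in that case $y+\mathcal C\subset\mathcal U_\delta$. So only values $\Delta_F(x-y')$ with $y'\notin x+\bar V_+$ enter, and there $\Delta_F=\Delta_+$. For the Fourier multipliers, this support argument is justified by truncating the strings and passing to the limit. The limit exists because the massive propagators are smooth near $p=0$.

Finally, $t_1+t_2=1$ implies $\Pi=\Pi\,\Pi_U$. So replacing $\Delta_F$ by $\Delta_+$ gives precisely the Wightman function of $\Pi\hat\Phi$. This proves the claim.

Fix a configuration of vertices. By the claim, (T3) and Wick's theorem, the T-product of any subset of them factorizes near that configuration. The vertices in $\Sigma$ form the left operator factor, and the others form the right one.

All $\varepsilon$-vertices lie in $\Sigma$, and no $\varepsilon'$-vertex does. So near each configuration, the kernels of $\mathbf S(\varepsilon,\varepsilon')$ are those of a product $\mathbf A(\varepsilon)\mathbf B(\varepsilon')$ of invertible series. It follows, locally and hence globally, that
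$$\mathbf S(\varepsilon,\varepsilon')=\mathbf S(\varepsilon,0)\,\mathbf S(0,0)^{-1}\,\mathbf S(0,\varepsilon').$$
Using $\bar V_-$ in place of $\bar V_+$ gives
$$\mathbf S(\varepsilon,\varepsilon')=\mathbf S(0,\varepsilon')\,\mathbf S(0,0)^{-1}\,\mathbf S(\varepsilon,0).$$
Multiply both equations on the left by $\mathbf S(0,0)^{-1}$ and compare the coefficients of $\varepsilon\varepsilon'$. This gives $[X|_{L_c},O|_K]=0$. ∎

## 8. Proof of Proposition 4

We use the following theorem of Barnich and Henneaux [23, Thm. 2]. Consider integrated polynomials of ghost number one that are closed under the full BRST differential of a Yang–Mills theory with matter. Modulo exact terms:

- for a semisimple gauge group, each is a chiral anomaly built from a symmetric cubic invariant;
- for the group U(1) with charged matter, each has the form $\int uW$, with $W$ a gauge invariant polynomial.

Choose a point-local T-product for $P_0$ that satisfies the unitarity axiom and is covariant under the Lorentz group and the discrete symmetries of the model. Such T-products exist by standard Epstein–Glaser theory [10, 16, 18].

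Work modulo boundary terms. This means taking $g$ constant and densities modulo divergences. We may put $g=1$, since the degree and the loop order of a term determine its power of $g$.

By (14) and classical gauge invariance, $\mathcal M_0(F_{\rm cl})$ has no tree part. Suppose that $\mathcal M_0(F)$ vanishes below loop order $\ell\ge1$, and let $\mathfrak a$ be its $\ell$-loop part. It is real, has the symmetries of the model, and has ghost number one and dimension at most 4. By (8),
$$\mathsf s\,\mathfrak a=0,\qquad\mathsf s=Q+\{F_{\rm cl},\cdot\,\}.$$
If $\mathfrak a=\mathsf s\,\mathfrak b$ with $\dim\mathfrak b\le4$, then subtracting $\mathfrak b$ from $F$ at loop order $\ell$ removes $\mathfrak a$. We can take $\mathfrak b$ real and invariant by projection.

To find $\mathfrak b$, let $\mathsf s_4$ be the dimension-preserving part of $\mathsf s$. It is the BRST differential of the massless, unbroken theory. The part of $\mathfrak a$ of highest dimension is $\mathsf s_4$-closed. It suffices to show that this part is $\mathsf s_4$-exact, for we can then lower the dimension of $\mathfrak a$ and iterate.

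In the semisimple cases the chiral anomaly is either absent or excluded by parity.

In the U(1) cases, charge conjugation forces $W$ to be an odd Lorentz scalar of dimension at most 4. With one charged field, every such $W$ is a sum of invariant products of the matter field with its field equation. So $W=\mathsf s_4V$, where $V$ is an invariant bilinear in the matter field and its antifield. Hence $\int uW$ is exact.

Induction on $\ell$ proves (AF). ∎
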